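\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}
\def\bK{\mathbb{K}}\def\bD{\mathbb{D}}\def\scO{\mathscr{O}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}\def\cP{\mathcal{P}}\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}\def\cV{\mathcal{V}}\def\cW{\mathcal{W}}
\def\sC{\mathsf{C}}\def\one{\mathbf{1}}\def\fd{\mathfrak{d}}
\def\la{\leftarrow}\def\op{\mathrm{op}}\def\dd{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}

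\title[Homotopy invariants of ribbon dioperads]{Homotopy invariants of ribbon dioperads and pre-Calabi-Yau structures over a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the periodic resolutions of the cyclic groups form a dg ribbon co-dioperad. Over any commutative ring, this gives a strict dg Lie algebra structure on the homotopy cyclic invariants of the higher Hochschild cochain complexes, and a corresponding notion of pre-Calabi-Yau structure. For a smooth dg algebra, we prove that the non-degenerate such structures are in bijection, up to homotopy, with smooth Calabi-Yau structures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an $A_\infty$-algebra over a commutative ring $\bK$. For each $p\ge1$, its higher Hochschild cochains form a complex
\[
C_H^{(p)}(A)=\prod_{n_1,\dots,n_p\ge0}\Hom\bigl(A[1]^{\otimes n_1}\otimes\dots\otimes A[1]^{\otimes n_p},A^{\otimes p}\bigr)
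\]
on which the cyclic group $C_p$ acts by rotation. The main theorem of Yeung's paper \cite{Yeu22} ({\it cf.} \cite{Yeu18,KTV1}) says that the invariants and the coinvariants, summed over $p$ and shifted by one, are dg Lie algebras, and that the norm map respects the brackets.

Outside characteristic zero, invariants do not respect quasi-isomorphisms, and one would like to use the homotopy invariants $(-)^{hC_p}$ instead. Section 7 of \cite{Yeu22} treats homotopy coinvariants. It reduces the case of homotopy invariants to finding a resolution of the constant ribbon co-dioperad, and leaves that problem open. Our first result is the following.

\begin{thm}\label{main1}
Let $A$ be an $A_\infty$-algebra or $A_\infty$-category over any commutative ring. There is a weight graded dg Lie algebra $\bigoplus_{p\ge1}L^h_p(A)$, with bracket of weight $-1$, such that:
\begin{enumerate}
\item $L^h_p(A)$ is naturally quasi-isomorphic to $C_H^{(p)}(A)^{hC_p}[1]$.
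\item The map from invariants to homotopy invariants is realized by a map of dg Lie algebras $\bigoplus_p C_H^{(p)}(A)^{C_p}[1]\to\bigoplus_p L^h_p(A)$. It is a quasi-isomorphism in weight $p$ if $p$ is invertible in $\bK$.
\item If $A$ is a dg category with cofibrant Hom complexes and $A_0\subset A$ is a full subcategory that split-generates it, then restriction $\bigoplus_pL^h_p(A)\to\bigoplus_pL^h_p(A_0)$ is a quasi-isomorphism of dg Lie algebras.
\end{enumerate}
\end{thm}

The Jacobi identity holds strictly and the bracket is explicit. The reason is that the usual two-periodic resolutions form a ribbon co-dioperad (Theorem \ref{W}), so the construction applies to every dg ribbon dioperad. The empty corolla has to be omitted, and Proposition \ref{empty} shows that this is unavoidable.

Maurer-Cartan elements in a shifted version of this Lie algebra will be called \emph{homotopy pre-Calabi-Yau structures}. Our second result shows that this notion is the one that matches Calabi-Yau structures.

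\begin{thm}\label{main2}
Let $A$ be a smooth dg algebra over any commutative ring, cofibrant as a complex, and let $n\in\mathbb Z$. There is a canonical bijection
\[
\left\{\begin{array}{c}\text{non-degenerate homotopy}\\ n\text{-pre-Calabi-Yau structures on }A\end{array}\right\}\Big/\text{homotopy}
\;\cong\;
\left\{\begin{array}{c}\text{non-degenerate}\\ \text{classes in }HC^-_n(A)\end{array}\right\}
\]
under which the leading terms $A\to A^![n]$ and $A^![n]\to A$ are inverse to each other.
\end{thm}

In characteristic zero, this correspondence goes back to Yeung \cite{Yeu18}, Pridham \cite{Pri} and Kontsevich, Takeda and Vlassopoulos \cite{KTV2}. To our knowledge it was not known over $\mathbb Z$ or in positive characteristic ({\it cf.} the introduction to \cite{RTW}). With strict invariants it is false, already for $\mathbb Z[t^{\pm1}]$ (Example \ref{circle}).

Several ingredients come from earlier work. For cyclic operads, a bracket on cyclic cohomology is due to Menichi \cite{Men}, and chain level brackets on strict (co)invariants are studied by Ward \cite{War}. Our Lie algebra turns out to be a twisted semidirect product, like those introduced by Terilla and Tradler \cite{TT} and by de Thanhoffer de V\"olcsey and Van den Bergh \cite{TV} for other deformation problems. The proof of Theorem \ref{main2} compares $A\oplus A^\vee[1-n]$ with Efimov's formal punctured neighborhood of infinity \cite{Efi}. Rivera, Takeda and Wang \cite{RTW} compared the two as bimodules, and Gao \cite{Gao} studied residues on Efimov's category. We need a comparison of $A_\infty$-algebras and a residue compatible with Connes' operator, which we obtain from Quillen's description of cyclic complexes \cite{Qui}.

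\vspace{0.2cm}

\textbf{Conventions and notations.}
Gradings are homological. Formulas written with elements are subject to the Koszul rule, and $\pm$ is a sign depending only on degrees. Cofibrancy refers to the projective model structure, and is automatic for complexes over a field. All filtrations are complete, so quasi-isomorphisms can be detected on graded pieces. We write $C^*(A,Y)$ and $C_*(A,Y)$ for Hochschild cochains and chains.

\section{The periodic resolution}

Fix a set $\scO$ of colors. We use the notions of \cite[\S3]{Yeu22} in the following form. A \emph{corolla} is a finite cyclically ordered set of flags, each of which is an input or an output. The gaps between consecutive flags are its \emph{corners}, and each corner has a color. We write $c^-$ and $c^+$ for the flags before and after a corner $c$.

A \emph{tree} is a planar tree whose vertices $v$ are corollas $C_v$, and whose edges join an output to an input with matching colors. It contracts to a corolla $C$ whose flags are the legs of the tree. If $C$ is non-empty, each corner of each $C_v$ lies in a unique corner of $C$.

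A \emph{dg ribbon dioperad} $\cP$ consists of complexes $\cP(C)$ and, for each tree, a chain map $\bigotimes_v\cP(C_v)\to\cP(C)$. These are compatible with isomorphisms and with contracting a tree in stages. Reversing the maps gives a \emph{co-dioperad}. The constant co-dioperad is denoted by $\bK^c$.

\begin{defn}
For a non-empty corolla $C$, let $\cW(C)$ be the following complex in degrees $k\ge0$. For $k$ even it has a basis $\{f_k\}$ indexed by the flags, and for $k$ odd a basis $\{c_k\}$ indexed by the corners. Its differential is
\[
\partial c_k=(c^-)_{k-1}-(c^+)_{k-1},\qquad \partial f_k=\sum_c c_{k-1}\quad(k\ge2).
\]
Put $\cW(\emptyset)=0$, and define $\epsilon:\cW(C)\to\bK$ by $\epsilon(f_0)=1$.
\end{defn}

This is the periodic resolution for the group of all rotations of the flags. In particular, it is a free resolution of $\bK$ over the subgroup $\Aut(C)$.

Consider a tree contracting to $C\neq\emptyset$. If $v$ is a vertex and $z$ is a leg or another vertex, let $[v\to z]$ be the flag of $v$ that points towards $z$. For $x\in\cW(C_v)$, put
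\[
\langle x\rangle_v=x\otimes\bigotimes_{w\ne v}[w\to v]_0\;\in\;\bigotimes_w\cW(C_w).
\]
Define $\Delta:\cW(C)\to\bigotimes_v\cW(C_v)$ by
\begin{equation}\label{Delta}
\begin{aligned}
\Delta f_0&=\textstyle\bigotimes_v[v\to f]_0,\\
\Delta f_k&=\textstyle\sum_v\langle[v\to f]_k\rangle_v&&(k\ge2\text{ even}),\\
\Delta c_k&=\textstyle\sum_v\sum_{c'}\langle c'_k\rangle_v&&(k\text{ odd}),
\end{aligned}
\end{equation}
where $c'$ runs over the corners of $C_v$ that lie in $c$. Each term has at most one factor of positive degree, so no signs arise.

\begin{thm}\label{W}
The maps \eqref{Delta} make $\cW$ a dg ribbon co-dioperad, and $\epsilon:\cW\to\bK^c$ is a map of co-dioperads.
\end{thm}

\begin{proof}
We first check that $\Delta$ is a chain map. For even $k\ge2$, both $\partial\Delta f_k$ and $\Delta\partial f_k$ are the sum of $\langle c'_{k-1}\rangle_v$ over all corners $c'$ of all vertices $v$.

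For odd $k$, walk along $c$ from the leg $f=c^-$ to the leg $g=c^+$. The walk passes through corners $c^1,\dots,c^s$ of vertices. Here $(c^1)^-=f$ and $(c^s)^+=g$, while $(c^i)^+$ and $(c^{i+1})^-$ are the two halves of an edge.

Let $k=1$. For a flag $h$ of $v$, the tensor $\langle h_0\rangle_v$ points every vertex towards the edge or leg containing $h$. It therefore takes the same value on the two halves of an edge, and $\partial\Delta c_1$ telescopes to $\Delta f_0-\Delta g_0$.

Let $k\ge3$, and fix $v$. If the walk visits $v$, it first arrives through $[v\to f]$ and last leaves through $[v\to g]$. Between visits it returns through the flag by which it left, since we are in a tree. Hence
\[
\partial\textstyle\sum_{c'}c'_k=[v\to f]_{k-1}-[v\to g]_{k-1}.
\]
If the walk does not visit $v$, both sides vanish. Summing over $v$ gives $\partial\Delta c_k=\Delta\partial c_k$.

Now contract a tree in two stages, first collapsing disjoint subtrees. Take a term $\langle x\rangle_{v'}$ of $\Delta$ for the collapsed tree, with $x$ of positive degree, and apply $\Delta$ for the subtrees. The factor $[w'\to v']_0$ points every vertex of the subtree $w'$ towards the subtree $v'$. The factor $x$ expands into the sum \eqref{Delta} over the vertices of the subtree $v'$. Summing over $v'$ gives \eqref{Delta} for the whole tree. In degree zero, both procedures point every vertex towards $f$. Compatibility with isomorphisms and with $\epsilon$ is immediate.
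\end{proof}

No resolution can include the empty corolla, except in characteristic zero.

\begin{prop}\label{empty}
Let $\epsilon:\cQ\to\bK^c$ be a map of co-dioperads. Suppose that each $\cQ(C)_0$ is projective over $\bK[\Aut(C)]$, and that $\cQ(\emptyset)_0\to\bK$ is onto. Then every positive integer is invertible in $\bK$.
\end{prop}

\begin{proof}
Use a single color. Let $C$ have $p$ outputs and no inputs, and attach to each output a corolla consisting of one input. This tree contracts to $\emptyset$ and is preserved by $C_p$. If $x\in\cQ(\emptyset)_0$ has $\epsilon(x)=1$, then $y=(1\otimes\epsilon^{\otimes p})\Delta x\in\cQ(C)_0$ is $C_p$-invariant and $\epsilon(y)=1$. An invariant element of a projective module is the norm of some $z$, so $1=p\,\epsilon(z)$.
\end{proof}

\section{Lie algebra structure}

For a co-dioperad $\cQ$ and a dioperad $\cP$, put
\[
[\cQ,\cP]=\prod_{C\ne\emptyset}\Hom(\cQ(C),\cP(C))^{\Aut(C)},
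\]
where $C$ runs over isomorphism classes. Define $x\circ y$ on $C$ as the sum, over the two-vertex trees $C'\la C''$ contracting to $C$, of the composites
\[
\cQ(C)\to\cQ(C')\otimes\cQ(C'')\xrightarrow{x\otimes y}\cP(C')\otimes\cP(C'')\to\cP(C).
\]
This is the convolution product of \cite[\S4]{Yeu22}. We recall why its commutator is a Lie bracket, since we need an identity that involves no division by $2$.

\begin{lem}\label{Lie}
The commutator of $\circ$ makes $[\cQ,\cP]$ a dg Lie algebra. For odd $\pi$, we have $[\pi,[\pi,x]]=[\pi\circ\pi,x]$.
\end{lem}

\begin{proof}
Sums over trees with three numbered vertices define operations $m_{1\la2\la3}$, $m'=m_{2\to1\la3}$ and $m''=m_{1\la3\to2}$. Sorting the terms by shape gives
\[
(x\circ y)\circ z=(m_{1\la2\la3}+m')(x,y,z),\quad x\circ(y\circ z)=(m_{1\la2\la3}+m'')(x,y,z).
\]
Thus the associator is $m'-m''$. The operation $m'$ is symmetric in its last two arguments and $m''$ in its first two, which gives the Jacobi identity.

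A planar tree with a leg has no non-trivial automorphism fixing that leg. So exchanging the two symmetric labels acts freely on the terms, and $m'(x,\pi,\pi)=m''(\pi,\pi,x)=0$. The last assertion follows by writing the difference of its two sides as a sum of three associators.
\end{proof}

We call $\pi$ a \emph{Maurer-Cartan element} if it has degree $-1$ and $d\pi+\pi\circ\pi=0$. By the lemma, $d+[\pi,-]$ is then a differential.

\begin{thm}\label{general}
For every dg ribbon dioperad $\cP$, the dg Lie algebra $[\cW,\cP]$ has underlying complex $\prod_{C\neq\emptyset}\cP(C)^{h\Aut(C)}$. The functor $[\cW,-]$ preserves quasi-isomorphisms, and $\epsilon^*:[\bK^c,\cP]\to[\cW,\cP]$ preserves $\circ$.
\end{thm}

\begin{proof}
Combine Theorem \ref{W} and Lemma \ref{Lie} with the fact that $\cW(C)$ is a bounded below free resolution of $\bK$ over $\Aut(C)$.
\end{proof}

Let $A$ be an $A_\infty$-category with object set $\scO$, and fix $m\in\mathbb Z$. For a corolla with at least one output, put
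\begin{equation}\label{End}
\cP(C)=\Hom\bigl(A[1]^{\otimes\text{inputs}},A[-m]^{\otimes\text{outputs}}\bigr)[m+1],
\end{equation}
where the two colors adjacent to a flag select a Hom complex of $A$. Put $\cP(C)=0$ otherwise. Composition feeds an output into an input by means of $A[-m][m+1]=A[1]$. This is the twisted endomorphism dioperad of \cite[\S7]{Yeu22}.

The \emph{weight} of a corolla is its number of outputs. The operations of arity $\ge2$ in $A$ form a Maurer-Cartan element $\mu\in[\bK^c,\cP]$ of weight $1$, and we also write $\mu$ for $\epsilon^*\mu$. Let $L^h_p(A)$ be the weight $p$ part of $[\cW,\cP]$, with differential $d+[\mu,-]$. We prove Theorem \ref{main1} for every $m$. The statement in the introduction is the case $m=0$, and in general $C_H^{(p)}(A)[1]$ is replaced by the complex $K_p$ below.

\begin{proof}[Proof of Theorem \ref{main1}]
Consider corollas of weight $p$ with a distinguished output. They have no automorphisms. Taking products over them, put
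\[
K_p=\prod\cP(C),\qquad \widetilde L_p=\prod\Hom(\cW(C),\cP(C)).
\]
The group $C_p$ acts on both by moving the distinguished output. If one vertex of a two-vertex tree has weight $1$, then the outputs of the other vertex correspond bijectively to those of the tree. Hence the formula $d+[\mu,-]$ defines differentials on $K_p$ and $\widetilde L_p$. The complex $K_p$ is $C_H^{(p)}(A)$ with the shifts in \eqref{End} and its Hochschild differential \cite[\S7]{Yeu22}, while $\widetilde L_p^{C_p}=L^h_p(A)$.

Filter by the number of inputs, which $[\mu,-]$ raises. On graded pieces, the equivariant map $\epsilon^*:K_p\to\widetilde L_p$ is a product of homotopy equivalences. So it is a quasi-isomorphism.

Let $E$ be a free resolution of $\bK$ over $C_p$. By Shapiro's lemma, the map $\widetilde L_p^{C_p}\to\widetilde L_p^{hC_p}$ is, on graded pieces, a product of maps
\[
\Hom_{\Aut(C)}(\cW(C),\cP(C))\to\Hom_{\Aut(C)}(E\otimes\cW(C),\cP(C)).
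\]
These are homotopy equivalences, as $E\otimes\cW(C)\to\cW(C)$ is a map of free resolutions. The quasi-isomorphisms $L^h_p(A)\to\widetilde L_p^{hC_p}\la K_p^{hC_p}$ prove (1). They are compatible with the maps from $K_p^{C_p}$, so (2) follows from Theorem \ref{general}.

A tree contracting to $C$ uses only the colors of $C$. Therefore restriction of colors preserves $\circ$. Under the hypotheses of (3), the complex $C_H^{(p)}(A)$ is the derived Hom from the diagonal $A^{\otimes p}$-bimodule to its cyclic twist. Restriction to $A_0^{\otimes p}$ is an equivalence of derived categories of bimodules, so (3) follows from (1).
\end{proof}

\begin{rem}\label{eval}
Evaluation at $f_0$, where $f$ is the distinguished output, is a chain map $\widetilde L_p\to K_p$ by \eqref{Delta}. It is left inverse to $\epsilon^*$, and so is equivariant on homology. Thus it sends a cycle of $L^h_p(A)$ to a $C_p$-invariant homology class.
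\end{rem}

\section{Homotopy pre-Calabi-Yau structures}

From now on, $A$ is a smooth unital dg algebra, cofibrant as a complex, and $m=2-n$. Smoothness means that $A$ is perfect over $A^e$. Let $A_\scO$ be the dg category with object set $\scO$ and all Hom complexes equal to $A$. We only use $\scO=\{0\}$ and $\scO=\{0,1\}$. Since all its objects are isomorphic, replacing $A$ by $A_\scO$ changes no derived Hom of modules or bimodules. We often omit the subscript.

\begin{defn}
A \emph{homotopy $n$-pre-Calabi-Yau structure} on $A_\scO$ is a Maurer-Cartan element $\pi=\mu+\pi_2+\pi_3+\cdots$ of $[\cW,\cP]$, with $\pi_p$ of weight $p$. Two such structures on $A$ are \emph{homotopic} if they are the restrictions to the colors $0$ and $1$ of a structure on $A_{\{0,1\}}$.
\end{defn}

By Theorem \ref{main1}(3), the Lie algebra of $A_{\{0,1\}}$ is a path object for that of $A$. So this is the expected notion of homotopy, and it requires no polynomial forms.

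Put $A^!=C^*(A,A\otimes A)$. The cochains are formed with the actions $xb\otimes ay$, and the actions $ax\otimes yb$ make $A^!$ a bimodule. Then $C_H^{(2)}(A)=C^*(A,A^!)$. By Remark \ref{eval}, $\pi_2$ gives a morphism $\alpha:A\to A^![n]$ in the derived category of bimodules. We call $\pi$ \emph{non-degenerate} if $\alpha$ is invertible. For two colors, it suffices to check this on one of them.

Contraction with a Hochschild cycle $\omega_0=\sum a_0[a_1|\dots|a_k]$ is the chain map
\[
C^*(A,Y)\to Y/[A,Y],\qquad \phi\mapsto\textstyle\sum a_0\,\phi(a_1,\dots,a_k).
\]
For $Y=A\otimes A$ and $\omega_0$ of degree $i$, it is a bimodule map $\omega_0^\sharp:A^![i]\to A$. By smoothness, this identifies $HH_i(A)$ with $\Hom_{D(A^e)}(A^![i],A)$. A class $\omega=\omega_0+u\omega_1+\cdots$ in $HC_n^-(A)$ is \emph{non-degenerate}, or a \emph{smooth Calabi-Yau structure}, if $\omega_0^\sharp$ is invertible.

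We want to describe $\pi$ by means of an $A_\infty$-structure on $A\oplus A^\vee[1-n]$. As $A$ may have infinite rank, we adjoin its dual formally. Let $\cV$ be the dg category of dg functors from the full subcategory on the complexes $A^{\otimes s}$, $s\geq0$, to complexes. With Day convolution it is closed symmetric monoidal, with unit $\one(M)=M$. We regard a complex $Z$ as the object $Z\otimes\one$, and put $A^\vee(M)=\Hom(A,M)$. The Yoneda lemma gives
\begin{equation}\label{Yoneda}
\iHom\bigl(A^{\otimes r}\otimes(A^\vee)^{\otimes s},Y\bigr)(M)=\Hom\bigl(A^{\otimes r},Y(A^{\otimes s}\otimes M)\bigr).
\end{equation}
In particular, $\iHom(A,\one)=A^\vee$ and $\iHom(A^\vee,\one)=A$. Quasi-isomorphisms in $\cV$ are defined objectwise, and \eqref{Yoneda} preserves quasi-isomorphisms in $Y$. Formulas written with elements are to be read as morphisms in $\cV$.

Put
\[
U=A[1],\qquad U'=A^\vee[m],\qquad V=U\oplus U',\qquad \ell=\one[m+1].
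\]
The pairing $\langle-,-\rangle:U'\otimes U\to\ell$ identifies each of $U,U'$ with $\iHom(-,\ell)$ of the other. Let $\varpi$ be its skew-symmetric extension to $V$.

By \eqref{Yoneda}, an element of $\cP(C)$ is an $\ell$-valued multilinear map with a letter $U$ for each input and a letter $U'$ for each output. Dualizing an output turns it into a $U$-valued map, and dualizing an input turns it into a $U'$-valued map. Composition along an edge pairs these two values. Equivalently, it substitutes either of the two maps into the other.

A \emph{word} is a possibly empty sequence of letters $U,U'$, with a color in each gap and at both ends. It is \emph{closed} if the end colors agree. For $Y\in\cV$, put $\Co(Y)=\prod_w\cV(w,Y)$, the product over all words. A component of $\Co(V)$ has \emph{order} equal to its number of letters $U'$, minus one if it is $U'$-valued. Let $\fd\subset\Co(V)$ be the part of order $\ge0$, with the Gerstenhaber product $\circ$.

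\begin{defn}
A \emph{rooted structure} is an element $Q\in\fd$ of degree $-1$ such that $dQ+Q\circ Q=0$, and whose part $Q^{(0)}$ of order zero is the multiplication of the square-zero extension $A\ltimes A^\vee[1-n]$. We write $q$ for the $U$-valued part of $Q$ on words with one letter $U'$. It is an $A_\infty$-bimodule map $A^\vee[-n]\to A$.
\end{defn}

Let $T$ be the product of the complexes $\cV(w,\ell)$ over closed words, that is, over cyclic words with a marked corner. Let $\Omega$ be the product over cyclic words with a marked letter. In both cases we take only words whose weight, the number of letters $U'$, is at least $1$.

A rooted structure gives differentials
\[
\delta\phi=d\phi-(-1)^{|\phi|}\phi\circ Q
\]
on $T$, $\Omega$ and $\Co(Y)$. Here $\phi\circ Q$ is the sum of all substitutions of $Q$ for a letter. When $Q$ replaces the marked letter, we sum over the ways of marking one of its arguments. The differential of $\cW$ dualizes to chain maps
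\[
b:\Omega\to T,\quad (b\eta)(c)=\eta(c^-)-\eta(c^+),\qquad N:T\to\Omega,\quad(Nt)(f)=\textstyle\sum_ct(c).
\]
Let $(\cN_Q,D)$ be the product total complex of
\[
T\xrightarrow{N}\Omega\xrightarrow{b}T\xrightarrow{N}\Omega\to\cdots,
\]
with the $k$-th column shifted by $-k$ for $k\ge1$. Its weight one quotient $\cN_1$ does not depend on $Q$. It contains the cycle $\varpi$ in its first column.

\begin{prop}\label{dictionary}
A homotopy $n$-pre-Calabi-Yau structure is the same as a pair $(Q,\Phi)$, where $Q$ is a rooted structure and $\Phi\in\cN_Q$ is a cycle of degree $-1$ whose weight one part is $\varpi$. The cochain $q$ represents $\pm\alpha$.
\end{prop}

\begin{proof}
Let $\phi_k$ be the restriction of $\pi$ to the degree $k$ part of $\cW$. It has degree $k-1$, and lies in $T$ for $k$ odd and in $\Omega$ for $k$ even. Define $Q\in\fd$ by
\[
\phi_0(v,v_1,\dots,v_s)=\varpi(v,Q(v_1,\dots,v_s)),
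\]
where $v$ is the marked letter. The condition $\pi_1=\mu$ says that $Q^{(0)}$ is as required and that $\phi_k$ vanishes in weight one for $k\geq1$.

Evaluate $\pi\circ\pi$ on a basis element of degree $k$. In each term of \eqref{Delta} for a tree $C'\la C''$, one vertex carries $\phi_k$, and the other carries $\phi_0$ marked at the edge. If $\phi_k$ is at $C'$, we get the substitution of $Q$ for a letter $U$, with the Koszul sign $(-1)^k$. If $\phi_k$ is at $C''$, we get the substitution of $Q$ for a letter $U'$. Its sign is $(-1)^{k-1}$ from exchanging the factors, times $-1$ from the skew-symmetry of $\varpi$. So the sign is $(-1)^k$ in both cases.

For $k=0$ the marked letter is never replaced, and the Maurer-Cartan equation reads $dQ+Q\circ Q=0$. For $k\ge1$ it reads
\[
\delta\phi_k+b\phi_{k-1}=0\quad(k\text{ odd}),\qquad\delta\phi_k+N\phi_{k-1}=0\quad(k\text{ even}).
\]
Skew-symmetry gives $b\phi_0=-\varpi\circ Q=\delta\varpi$ and $N\varpi=0$. Hence these equations say that $\Phi=(\varpi+\phi_1,\phi_2,\phi_3,\dots)$ is a cycle. The last assertion is Remark \ref{eval}.
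\end{proof}

Let $X=T\oplus\Omega[1]$ be the mixed complex with differential $\delta+b$ and Connes operator $N$, and let $X_1$ be its weight one quotient. The columns $k\ge2$ of $\cN_Q$ form a subcomplex which, up to shift, is the negative cyclic complex $X[[u]]$. Restricting to words whose only letter $U'$ is the marked one gives a chain map
\[
r:\Omega\to C^*(A,A),
\]
again up to shift. We extend $r$ to $X$ and $X[[u]]$ by projecting to $\Omega\,u^0$.

\begin{lem}\label{weightone}
The complex $T$ is acyclic. The maps $X[[u]]\to\cN_Q$, $X_1[[u]]\to\cN_1$ and $r:X_1[[u]]\to C^*(A,A)$ are quasi-isomorphisms. Under the last two, the class of $\varpi$ corresponds to $\pm1\in HH^0(A)$.
\end{lem}

\begin{proof}
The weight graded pieces of $T$ are cochains on the bar complex of the unital structure $Q^{(0)}$. They are contracted by $t\mapsto\pm t(1,-)$. This proves the assertions about $T$ and the two inclusions.

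For $r$, filter by the length of words. The piece belonging to a corolla $C$ with a single output $f$ is the evaluation $\Hom(\cW(C),\cP(C))\to\cP(C)$ at $f_0$, which is a homotopy equivalence.

Finally, $\varpi=\delta t$ in weight one for $t=\pm\varpi(1,-)$. So $\varpi$ is homologous to $\pm Nt$, and $r(Nt)=\pm1$.
\end{proof}

\section{Calabi-Yau structures}

Let $\cE=\iHom(A,A)$ and $\cF=A\otimes A^\vee$. The object $\cF$ is a bimodule over the algebra $\cE$. The canonical map $\kappa:\cF\to\cE$ satisfies $\kappa(f)f'=f\kappa(f')$. Hence its cone
\[
\cK=\cE\oplus\cF[1],
\]
with the square-zero product, is a dg algebra in $\cV$. Let $\tau:\cK\to\one[1]$ be zero on $\cE$ and the evaluation map on $\cF$. It is a chain map that kills commutators.

Left and right multiplication give commuting algebra maps $\lambda:A\to\cE$ and $\rho:A^\op\to\cE$. We identify the Hochschild and cyclic theories of $A^\op$ with those of $A$ by reversing words. Using $\rho$, form the dg algebra
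\[
\widehat A=C^*(A^\op,\cK)=A'\oplus J[1],\qquad A'=C^*(A^\op,\cE),\quad J=C^*(A^\op,\cF),
\]
with the cup product. It is a version in $\cV$ of the construction in \cite{Efi}. The algebra map $\lambda:A\to A'$ is a quasi-isomorphism, because $A'(M)$ computes derived right module maps $A\to A\otimes M$. We regard $A'$, $J$ and $\widehat A$ as bimodules through $\lambda$. Contraction with a Hochschild cycle $\omega_0$ gives a bimodule map
\[
c_{\omega_0}:J\to A\otimes_AA^\vee=A^\vee.
\]

Let $Y$ be an $A_\infty$-bimodule in $\cV$. Let $\bD Y$ be the bimodule of $A_\infty$-maps of right modules $A^\vee\to Y$. By \eqref{Yoneda},
\[
\bD Y(M)=\textstyle\prod_l\Hom\bigl(U^{\otimes l},Y(A\otimes M)\bigr).
\]
Let $\Co_j(Y)$ be the part of $\Co(Y)$ on words with exactly $j$ letters $U'$, with the Hochschild differential of $Q^{(0)}$ with coefficients in $Y$. Up to shift, $\Co_1(Y)=C^*(A,\bD Y(\bK))$ is the complex of $A_\infty$-bimodule maps $A^\vee\to Y$.

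\begin{lem}\label{D}
\begin{enumerate}
\item The natural maps $A\to\bD A^\vee$ and $A^!\to\bD A$ are quasi-isomorphisms.
\item $\bD\widehat A$ is acyclic. Thus $\bD J\simeq\bD A'\simeq\bD A\simeq A^!$.
\item Under these identifications, $\bD c_{\omega_0}$ is $\omega_0^\sharp$. If $\omega_0^\sharp$ is invertible, then $c_{\omega_0}$ is a quasi-isomorphism.
\item If $\bD Y$ is acyclic, then so is $\Co_j(Y)$ for every $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to prove (1)--(3) for one color. Let $\cR$ be the bar resolution of $A$. By smoothness, it is a homotopy retract of a finite cell bimodule. So $C^*(A,-)$ commutes, up to homotopy equivalence, with tensoring by a complex.

(1) The complex $\bD A^\vee(M)$ computes derived left module maps $A\to A\otimes M$. Also $\bD A(M)=C^*(A,A\otimes A\otimes M)\simeq A^!\otimes M$.

(2) By (1) and smoothness, both maps in
\[
A\otimes A\otimes M\to A\otimes\bD A^\vee(M)\to\bD\cF(M)
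\]
are quasi-isomorphisms. Their composite sends $x\otimes y$ to $(\xi\mapsto x\otimes y\xi)$. Applying $C^*(A^\op,-)$ gives a quasi-isomorphism
\[
g:\Hom_{A^e}(\cR,A\otimes A\otimes M)\to\bD J(M).
\]
The source is also $\bD A(M)$, and unwinding the definitions gives
\[
\bD A'(M)=\Hom_{A^e}(\cR\otimes_A\cR,A\otimes A\otimes M).
\]
On $\cE(A)=\Hom(A,A\otimes A)$, the maps $\bD\lambda$ and $\bD\kappa\circ g$ come from sending $x\otimes y$ to $(z\mapsto xz\otimes y)$ and to $(z\mapsto x\otimes zy)$ respectively. They are therefore induced by the two augmentations $\cR\otimes_A\cR\to\cR$. These augmentations are homotopy equivalences of bimodules, and are homotopic to each other. Hence $\bD\kappa$ is a quasi-isomorphism, and $g$ realizes the stated identification.

(3) The composite $\bD c_{\omega_0}\circ g$ is contraction with $\omega_0$ followed by $x\otimes y\mapsto xy$. This is $\omega_0^\sharp$.

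Next, $c_{\omega_0}$ factors through the cap product $C^*(A^\op,\cF)\to C_*(A^\op,\cF)$ and the augmentation $C_*(A^\op,A\otimes A^\vee)\to A^\vee$. The augmentation is a quasi-isomorphism by the bar resolution. If $\omega_0^\sharp$ is invertible, the cap product is a quasi-isomorphism for the free bimodule. It is then one for every bimodule, since both sides preserve cones and sums. (This is the duality of \cite{VdB}.)

(4) Filter by the length of the part $w'$ of a word that precedes its last letter $U'$. The graded pieces are products of shifts of the complexes $\cV(w',\bD Y)$, which are acyclic by \eqref{Yoneda}.
\end{proof}

We will solve several equations first for one color, and then for two colors with prescribed restrictions. Each of our cochain complexes $E(\scO)$ is a product over colorings, so restriction $E(\{0,1\})\to E(\{0\})\times E(\{1\})$ is onto. If the three complexes are acyclic, so is its kernel. This gives the following principle.
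\begin{equation}\label{lift}
\parbox{0.84\linewidth}{If these complexes are acyclic, then any primitives of the two restrictions of a cycle extend to a primitive of that cycle.}
\end{equation}

\begin{defn}
A \emph{framing} of a rooted structure $Q$ is an $A_\infty$-morphism from $V[-1]$ to $\widehat A$ extending $\lambda$. Explicitly, it is an element $F$ of degree $-1$ in the convolution algebra $\Co(\widehat A)$, such that $\delta F+F^2=0$ and $F=\lambda$ on words without $U'$. We write $\sigma$ for the $J$-valued part of $F$ on words with one letter $U'$.
\end{defn}

On words with one letter $U'$, the equation for $F$ says that $\sigma\in\Co_1(J)$ is a cycle and that $\kappa\sigma$ is homologous to $\pm\lambda q$. So Lemma \ref{D}(2) identifies the class of $\sigma$ with $\pm\alpha$.

\begin{lem}\label{framing}
Every rooted structure has a framing. For $\scO=\{0,1\}$, it can be chosen to extend given framings on the two colors.
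\end{lem}

\begin{proof}
Let $j\ge1$, and suppose that $o=\delta F+F^2$ vanishes on words with fewer than $j$ letters $U'$. Since $\delta o+[F,o]=0$, its next term is a cycle in $\Co_j(\widehat A)$. Changing $F$ on words with $j$ letters $U'$ changes this cycle by an arbitrary boundary. Apply Lemma \ref{D}(2),(4) and \eqref{lift}, and proceed by induction.
\end{proof}

\begin{lem}\label{transfer}
Let $\sigma$ be a cycle of $\Co_1(J)$ representing an $A_\infty$-bimodule quasi-isomorphism $A^\vee[-n]\to J$. Then $\sigma$ arises from a framed rooted structure $(Q,F)$. For $\scO=\{0,1\}$, this can be chosen to extend given such pairs for the two restrictions of $\sigma$.
\end{lem}

\begin{proof}
Define the order of a component of $\Co(\widehat A)$ as its number of letters $U'$, minus one if it is $J$-valued. The term $\kappa$ of the differential has order one. In order zero take $Q^{(0)}$ and $F^{(0)}=\lambda+\sigma$. This is an $A_\infty$-quasi-isomorphism $A\ltimes A^\vee[1-n]\to A'\ltimes J[1]$.

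Let $k\ge1$, and suppose that $o'=dQ+Q\circ Q$ and $o=\delta F+F^2$ vanish in orders below $k$. We have
\[
do'+[Q,o']=0,\qquad \delta o+[F,o]=\pm F\circ o'.
\]
Thus the order $k$ part of $(o',o)$ is a cycle in the cone of
\[
\fd^{(k)}\to\Co(\widehat A)^{(k)},\qquad\xi\mapsto F^{(0)}\circ\xi,
\]
where the differentials are twisted by $Q^{(0)}$ and $F^{(0)}$. Changing $(Q,F)$ in order $k$ changes this cycle by an arbitrary boundary.

Filter by the length of words. On graded pieces, the displayed map is composition with the linear part of $F^{(0)}$, so it is a quasi-isomorphism by \eqref{Yoneda}. The cone is therefore acyclic, and we conclude by \eqref{lift} and induction.
\end{proof}

We now construct the residue map of a framed rooted structure. For a dg algebra $S$, let $S_+$ be $S$ with a unit adjoined, and let
\[
\sC(S)=\Bigl(\textstyle\bigoplus_{l\ge0}S_+\otimes S[1]^{\otimes l}\Bigr)/\bK
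\]
be the reduced normalized Hochschild mixed complex of $S_+$. The complex $\sC=\sC(A^\op)$ computes $HH_*(A)$, and $\sC[[u]]$ computes $HC^-_*(A)$.

Let $\cS\subset(\Co(\cK),\delta)$ be the dg subalgebra of cochains that are $\cE$-valued on words without $U'$. For $s\in\cS$, restriction to closed words gives $\tau(s)\in T$. For $s,s'\in\cS$, define $\tau(s\,\dd s')\in\Omega$ as follows. Its value on a marked cyclic word is the sum of $\tau(s(w)s'(w'))$ over all ways of cutting the word into two arcs $w,w'$ with the mark in $w'$. The arc $w$ may be empty. Both operations commute with $\delta$, and
\begin{gather*}
b\,\tau(s\,\dd s')=\tau([s,s']),\qquad N\tau(s)=\tau(1\,\dd s),\\
\tau(s\,\dd(s's''))=\tau(ss'\,\dd s'')+\tau(s''s\,\dd s').
\end{gather*}
For the first identity, the cuts for which the corner is interior to $w'$ cancel, and the remaining ones have $w'$ ending or starting at the corner. The second holds by definition. For the third, sort the cuts into three arcs by the position of the mark. The first and third also use that $\tau$ kills commutators.

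These identities say that
\[
\Tr(s_0)=\tau(s_0),\qquad\Tr(s_0[s_1])=\tau(s_0\,\dd s_1),\qquad\Tr(s_0[s_1|\dots|s_l])=0\quad(l\ge2)
\]
defines a map of mixed complexes $\Tr:\sC(\cS)\to X$. It extends to the completion of $\sC(\cS)$ by length.

By the definition of $\widehat A$, the equation for $F$ says that $\Theta=\rho+F$ is a twisting cochain from the bar coalgebra of $A^\op$ to $\cS$. It need not vanish on the empty bar word. It induces the usual map
\begin{align*}
\Theta_*(a_0[a_1|\dots|a_k])&=\textstyle\sum\Theta(\dots,a_k,a_0,a_1,\dots)[\Theta(\dots)|\dots|\Theta(\dots)],\\
\Theta_*(1[a_1|\dots|a_k])&=\textstyle\sum1[\Theta(a_1,\dots)|\dots|\Theta(\dots,a_k)]
\end{align*}
into the completion of $\sC(\cS)$ ({\it cf.} \cite{Qui}). Here $1$ is the adjoined unit, and the blocks inside the brackets may be empty. There are finitely many terms of each length.

The map $\Theta_*$ commutes with the Hochschild differentials by the twisting cochain equation, applied to each block. It also commutes with Connes' operator: both composites are the sum over cyclic decompositions into blocks, with a choice of first block. We obtain a map of mixed complexes, and hence a chain map
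\[
\nu_F=\Tr\circ\,\Theta_*:\ \sC[[u]]\to X[[u]]\subset\cN_Q.
\]
It sends degree $n$ to degree $-1$. Its source involves no colors, and it commutes with restriction of colors.

\begin{lem}\label{leading}
\begin{enumerate}
\item For a Hochschild cycle $\omega_0$, the class of $r\nu_F(\omega_0)$ is $\pm\,\omega_0^\sharp\circ\alpha$.
\item Fix a cycle $\omega\in\sC[[u]]$. The weight one part of $\nu_F(\omega)$ is $\nu_1(\sigma)$, for a chain map $\nu_1:\Co_1(J)\to\cN_1$ depending only on $\omega$.
\item If $\omega$ is non-degenerate, then $\nu_1$ is a quasi-isomorphism. If moreover $\nu_1(\sigma)$ is homologous to $\varpi$, then $\sigma$ is a quasi-isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
On words without $U'$ we have $\Theta=\rho+\lambda$, and $\tau$ sees only $\cF$. So every weight one term of $\nu_F(\omega)$ contains exactly one factor $\sigma$, and its other factors are $\rho$, $\lambda$ or $1$. This defines a linear map $\nu_1$ with values in $X_1[[u]]$.

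To see that $\nu_1$ is a chain map, run the construction of $\nu_F$ for $Q^{(0)}$, with $\cK$ replaced by the square-zero extension of $\cE$ by $\iHom(\Co_1(J),\cF)[1]$, and with the tautological cycle as $\sigma$. The resulting cycle in $\Hom(\Co_1(J),X_1[[u]])$ is $\nu_1$. This proves (2).

Define
\[
\gamma:\Co_1(A^\vee)\to C^*(A,A),\quad
\gamma(\phi)(\xi;x_1,\dots,x_k)=\textstyle\sum_i\phi(x_{i+1},\dots,x_k,\xi,x_1,\dots,x_i)(1),
\]
where a Hochschild cochain is viewed as a function of $\xi\in A^\vee$ and the $x_i$. This is a chain map, since the terms in which an $x_i$ acts on the value of $\phi$ cancel in pairs. It is left inverse to the quasi-isomorphism $C^*(A,A)\to\Co_1(A^\vee)$ given by Lemma \ref{D}(1). Hence it is a quasi-isomorphism, and it sends the identity to $1$.

Now consider a term $\tau(s_0\,\dd s_1)$ of $r\nu_F(\omega_0)$. The only letter $U'$ is marked, so it is an argument of $s_1$. Thus $s_0$ is $\rho(a_0)$ or $1$, evaluated on the empty arc. The factor $s_1$ is $\sigma$, evaluated on the whole cyclic word cut at any corner, and on $a_1,\dots,a_k$. Therefore
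\[
r\nu_1(\sigma)=\pm\gamma(c_{\omega_0}\sigma).
\]
Since $\sigma$ corresponds to $\pm\alpha$, Lemma \ref{D}(3) gives (1).

If $\omega$ is non-degenerate, then $c_{\omega_0}$ is a quasi-isomorphism. By Lemma \ref{weightone}, so is $\nu_1$. If $\nu_1(\sigma)$ is homologous to $\varpi$, the same lemma shows that $c_{\omega_0}\sigma$ is homotopic to $\pm\mathrm{id}$. This proves (3).
\end{proof}

\begin{prop}\label{residue}
If $(Q,\Phi)$ is non-degenerate, then $\nu_F:\sC[[u]]\to\cN_Q$ is a quasi-isomorphism for every framing $F$.
\end{prop}

\begin{proof}
We first show that $r:X\to C^*(A,A)$ is a quasi-isomorphism. As $T$ is acyclic, we may replace $X$ by $\Omega$. Filter $\Omega$ by the number $j$ of unmarked letters $U'$. The map $r$ is the projection to the piece $j=0$.

For $j\ge1$ the graded piece is $\Co_j(Y)$, where $Y=\iHom(V,\ell)$ is dual to $V$, regarded as an $A_\infty$-bimodule over $A$ by means of $Q$. Up to shift, $V$ is the cone of $q$. So $Y$ is the cone of the map $A^\vee[-n]\to A$ obtained from $q$ by exchanging its two outputs. By Remark \ref{eval}, this map is homotopic to $\pm q$. Under Lemma \ref{D}(1), $\bD q$ evaluated at $M$ is $\pm\alpha\otimes M$. Hence $\bD Y$ is acyclic, and so is $\Co_j(Y)$ by Lemma \ref{D}(4).

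By Lemma \ref{leading}(1), $r\nu_F$ induces on homology the composition with $\pm\alpha$, from $HH_*(A)=\Hom_{D(A^e)}(A^![*],A)$ to $HH^*(A)$. This is an isomorphism. Therefore $\nu_F:\sC\to X$ is a quasi-isomorphism. Filtering by powers of $u$, so is $\sC[[u]]\to X[[u]]$. Now apply Lemma \ref{weightone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\pi=(Q,\Phi)$ be non-degenerate, and choose a framing $F$. By Proposition \ref{residue}, there is a unique class $\omega\in HC_n^-(A)$ with $\nu_F(\omega)=[\Phi]$. Passing to weight one, Lemmas \ref{weightone} and \ref{leading}(1) give $\omega_0^\sharp\circ\alpha=\pm1$. The sign depends only on $n$, and we make it $+1$ by replacing $\nu_F$ with $-\nu_F$ if necessary. In particular, $\omega$ is non-degenerate.

Let $\pi^{01}$ be a homotopy from $\pi^0$ to $\pi^1$, and choose framings for $\pi^0$ and $\pi^1$. By Lemma \ref{framing}, they extend to a framing for $\pi^{01}$, which determines a class $\omega$. Restricting to either color, and using uniqueness, we see that $\omega$ is also the class of $\pi^0$ and of $\pi^1$. Applied to the constant homotopy, this shows that $\omega$ is independent of the framing. So we have a well-defined map on homotopy classes.

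Now fix a non-degenerate cycle $\omega\in\sC[[u]]$ of degree $n$. Call $(Q,F,h)$ a \emph{solution} if $(Q,F)$ is a framed rooted structure, $h\in\cN_Q$ has degree zero, and
\[
\Phi=\nu_F(\omega)+Dh
\]
has weight one part $\varpi$. By Proposition \ref{dictionary}, a solution gives a homotopy pre-Calabi-Yau structure $(Q,\Phi)$. This structure is non-degenerate, because $\omega_0^\sharp\circ\alpha=1$, and its class is $[\omega]$. Conversely, every non-degenerate structure with class $[\omega]$ comes from a solution. It therefore suffices to prove that a solution exists for one color, and that any two solutions are the restrictions of a solution for two colors.

In weight one, we need $\sigma\in\Co_1(J)$ and $h_1\in\cN_1$ with
\[
d\sigma=0,\qquad\nu_1(\sigma)+Dh_1=\varpi.
\]
Such a pair is a primitive of the cycle $\varpi$ in the cone of $\nu_1$. This cone is acyclic by Lemma \ref{leading}(3). So the pair exists, and by \eqref{lift} it can be chosen to extend given pairs on the two colors.

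By Lemma \ref{leading}(3) again, $\sigma$ is a quasi-isomorphism. Lemma \ref{transfer} then provides $(Q,F)$, extending the given data in the two-color case. The components of $h$ of weight $\ge2$ are unconstrained, so we extend them arbitrarily.
\end{proof}

\begin{exmp}\label{circle}
Let $A=\bK[t^{\pm1}]$ and $n=1$. The cycle $\omega_0=t^{-1}[t]$ is non-degenerate, and it lifts to $HC_1^-(A)$ because $HH_i(A)=0$ for $i\ge2$. By Theorem \ref{main2}, $(\omega_0^\sharp)^{-1}$ is the leading term of a homotopy pre-Calabi-Yau structure. If $2$ is not invertible in $\bK$, then it is not the leading term of any strictly invariant one.

To see this, pass to a residue field of characteristic $2$. For degree reasons, $\pi_2$ is a pair of maps $A\to A\otimes A=\bK[x^{\pm1},y^{\pm1}]$, one for each side on which its input can lie. Let $f$ and $g$ be their values at $t$. The cocycle equation, with an input $t$ on each side, is $(x+y)(f+g)=0$, so $f=g$. Strict invariance gives $g(x,y)=f(y,x)$. Thus $f$ is symmetric, and the coefficient of $t$ in $f(t,t)$ vanishes. But $\omega_0^\sharp\circ\alpha=1$ means that $f(t,t)=t$.
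\end{exmp}

\begin{rem}
Theorem \ref{main2} applies in every characteristic to the smooth Calabi-Yau structures constructed on chains on based loop spaces of closed oriented manifolds \cite{BD}. It also applies to those on wrapped Fukaya categories \cite{Gan}, after passing to a dg model for the endomorphisms of a generator. For Fukaya categories, this gives by algebraic means a homotopy invariant structure of the kind anticipated at the end of \cite{Yeu22}.

The theorem concerns homotopy classes. We have not proved an equivalence of the full moduli spaces, nor compared our bijection with those of \cite{Pri,KTV2} beyond the leading term.
\end{rem}

\begin{thebibliography}{Yeu22}
\bibitem[BD]{BD} C. Brav and T. Dyckerhoff, \emph{Relative Calabi-Yau structures}, Compos. Math. 155 (2019).
\bibitem[Efi]{Efi} A. I. Efimov, \emph{Categorical formal punctured neighborhood of infinity, I}, arXiv:1711.00756.
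\bibitem[Gan]{Gan} S. Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology, and Calabi-Yau structures}, arXiv:1912.13510.
\bibitem[Gao]{Gao} Y. Gao, \emph{Abstract categorical residues and Calabi-Yau structures}, arXiv:2412.05927.
\bibitem[KTV1]{KTV1} M. Kontsevich, A. Takeda and Y. Vlassopoulos, \emph{Pre-Calabi-Yau algebras and topological quantum field theories}, arXiv:2112.14667.
\bibitem[KTV2]{KTV2} M. Kontsevich, A. Takeda and Y. Vlassopoulos, \emph{Smooth Calabi-Yau structures and the noncommutative Legendre transform}, arXiv:2301.01567.
\bibitem[Men]{Men} L. Menichi, \emph{Connes-Moscovici characteristic map is a Lie algebra morphism}, arXiv:1002.1771.
\bibitem[Pri]{Pri} J. P. Pridham, \emph{Shifted bisymplectic and double Poisson structures on non-commutative derived prestacks}, arXiv:2008.11698.
\bibitem[Qui]{Qui} D. Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES 68 (1988).
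\bibitem[RTW]{RTW} M. Rivera, A. Takeda and Z. Wang, \emph{Algebraic string topology from the neighborhood of infinity}, arXiv:2308.09684.
\bibitem[TT]{TT} J. Terilla and T. Tradler, \emph{Deformations of associative algebras with inner products}, Homology Homotopy Appl. 8 (2006).
\bibitem[TV]{TV} L. de Thanhoffer de V\"olcsey and M. Van den Bergh, \emph{Calabi-Yau deformations and negative cyclic homology}, arXiv:1201.1520.
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A relation between Hochschild homology and cohomology for Gorenstein rings}, Proc. Amer. Math. Soc. 126 (1998).
\bibitem[War]{War} B. C. Ward, \emph{Maurer-Cartan elements and cyclic operads}, arXiv:1409.5709.
\bibitem[Yeu18]{Yeu18} W.-K. Yeung, \emph{Pre-Calabi-Yau structures and moduli of representations}, arXiv:1802.05398.
\bibitem[Yeu22]{Yeu22} W.-K. Yeung, \emph{Ribbon dioperads and modular ribbon properads}, arXiv:2202.13269.
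\end{thebibliography}

\end{document}
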